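# Tame subgroups in doubles of negatively curved groups

Claude

*Autonomous unpublished manuscript*

### Abstract

Let $G$ be a negatively curved group whose quasiconvex subgroups are closed in the profinite topology, and let $D$ be the double of $G$ along an arbitrary quasiconvex subgroup. We show that a finitely generated subgroup of $D$ is closed whenever it meets the conjugates of the factors in quasiconvex subgroups. If $G$ is torsion-free and its quasiconvex subgroups are virtual retracts, then these subgroups are virtual retracts of $D$. We also give a separability criterion for general negatively curved graphs of groups.

### Introduction

A subset of a group $G$ is *separable* if it is closed in the profinite topology $\mathrm{PT}(G)$, in which the cosets of finite index subgroups form a basis. The group is LERF if its finitely generated subgroups are separable. A negatively curved (word hyperbolic) group is QCERF if its quasiconvex subgroups are separable. A *virtual retract* of $G$ is a retract of a finite index subgroup. The *double* of $G$ along $C$ is the amalgam $D=G*_C\bar G$ of two copies of $G$, called its factors.

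Gitik [Gi, Theorem 2] proved that the quasiconvex subgroups of $D$ are separable if $G$ is negatively curved, locally quasiconvex and LERF, and $C$ is finitely generated and malnormal. She used this to construct hyperbolic 3-manifolds with LERF fundamental group. That application has been superseded by the work of Agol [Ag] and Wise [Wi]. Negatively curved groups which are virtually (compact) special are QCERF [Ha-W]. A negatively curved graph of such groups with quasiconvex edge groups is again virtually special [Wi].

If $C$ is not malnormal, then $D$ may contain $F_2\times F_2$, and less is known. Huang and Wise [Hu-W] separated the quasiconvex subgroups of the vertex groups in graphs of negatively curved virtually special groups of finite stature. For virtually special $G$ and quasiconvex $C$, Douba and Tsouvalas [D-T] proved that $D$ is linear. Li [Li] proved that it is virtually special, so that its cubically convex cocompact subgroups are separable. All these results use cube complexes. Some hypothesis on $G$ is needed, since a negatively curved group need not be residually finite [OA].

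Call a subgroup of $D$ *tame* if it is finitely generated and meets every conjugate of a factor in a quasiconvex subgroup of that conjugate. Our main result is the following.

THEOREM 1. *Let $D$ be the double of a negatively curved group $G$ along a quasiconvex subgroup $C$.*

a) *All tame subgroups of $D$ are separable if and only if $G$ is QCERF.*

b) *If $G$ is torsion-free and its quasiconvex subgroups are virtual retracts, then every tame subgroup of $D$ is a virtual retract. In particular, if $G$ is any virtually special negatively curved group, then every tame subgroup has a finite index subgroup which is a virtual retract of $D$.*

For malnormal $C$ the group $D$ is negatively curved and its quasiconvex subgroups are tame. So part a) contains Gitik's theorem, and removes both malnormality and local quasiconvexity from it. In general a tame subgroup need not be convex cocompact, as the diagonal in a product of two free groups shows. To our knowledge neither part has appeared before, even for free $G$.

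For virtually special $G$ there is a shorter route to part a). One combines Lemma 3.1 below with a theorem of Bustamante, Reyes and Riolo [B-R-R, Theorem E], which provides deep finite quotients respecting the intersections of finitely many quasiconvex subgroups. Their proof uses Dehn filling of virtually special groups. It is not available under the hypothesis of part a), and it does not supply the retractions of part b).

Our method also applies to splittings with no symmetry.

THEOREM 2. *Let a negatively curved group $D$ split as a finite graph of groups with quasiconvex edge groups. Then $D$ is QCERF if and only if the vertex groups are QCERF and $\mathrm{PT}(D)$ induces the full profinite topology on every edge group.*

We have not been able to decide whether the last condition is automatic. By [Wi], a counterexample would require a QCERF negatively curved group which is not virtually special, and we know of no such group.

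The plan of the proof is Gitik's: enlarge the vertex groups of a subgroup by ping-pong, assemble them into a precover, and complete the precover. Related ping-pong arguments appear in [B-C] and [M-M]. The induction in Section 4 is modeled on the inductions on height and depth in [A-G-M] and [Hu-W]. The main new construction is in Section 5.

## 1. The profinite topology on doubles of groups

Groups act on trees without inversions, and subscripts denote stabilizers. For any group $D$ acting on a tree with negatively curved vertex stabilizers, a subgroup $S$ is *tame* if it is finitely generated and $S_v$ is quasiconvex in $D_v$ for every $v$.

*Definition* 1.1. A *generalized double* of $G$ is a group $D$ acting cocompactly on a tree, together with a homomorphism $\rho:D\to G$ which maps every vertex stabilizer isomorphically onto $G$ and every edge stabilizer onto a quasiconvex subgroup.

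The double in Theorem 1 is an example, with $\rho$ the folding map. We prove Theorem 1 for all generalized doubles. The data attached to a tame subgroup are recorded as follows.

*Definition* 1.2. A *system* in a group $\Gamma$ consists of a group $S$ acting cocompactly on a tree $T$, a homomorphism $\rho:S\to\Gamma$ injective on vertex stabilizers, and subgroups $G_v$ and $C_e$ of $\Gamma$ indexed by the vertices and edges of $T$. These subgroups are equivariant, where $s\in S$ acts on $\Gamma$ as conjugation by $\rho(s)$. Writing $H_v=\rho(S_v)$ and $H_e=\rho(S_e)$, we require:

1) $G_v$ is torsion-free, negatively curved and QCERF, and $\mathrm{PT}(\Gamma)$ induces $\mathrm{PT}(G_v)$;

2) $H_v$ is a quasiconvex subgroup of $G_v$; for each edge $e$ at $v$, so is $C_e$, and $H_v\cap C_e=H_e$.

The system is *constant* if $G_v=\Gamma$ for all $v$.

From now on the letter $U$ denotes a finite subtree of $T$ with at least one edge. Put
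$$Q_U=\bigcap_{e\subset U}C_e .$$
For every $v\in U$ this is a quasiconvex subgroup of $G_v$. By 2), the group $H_U=H_v\cap Q_U$ does not depend on $v\in U$.

A subgroup of $G_v$ is *full* if it has a finite index subgroup contained in $H_v$. Let $\mathcal Q_v$ be the set of groups $Q_U$, with $v\in U$, which are not full. The *complexity* of the system is the number of $H_v$-conjugacy classes in $\mathcal Q_v$, summed over representatives $v$ of the $S$-orbits of vertices. It may be infinite.

*Definition* 1.3. An *enlargement* of a system is an equivariant family of quasiconvex subgroups $H_v^+$ of $G_v$, containing $H_v$, such that
$$H_v^+\cap C_e=H_w^+\cap C_e=:H_e^+$$
for every edge $e=vw$. For a finite index normal subgroup $M$ of $\Gamma$, the enlargement is *$M$-small* if $H_v^+\le H_vM$ for all $v$. It is *complete* if every $H_v^+$ has finite index in $G_v$. It is *retractive* if there is an equivariant family of retractions $r_v:H_v^+\to H_v$ such that, for every edge $e=vw$, the maps $r_v$ and $r_w$ agree on $H_e^+$ and send it into $H_e$.

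Replace $H_v,H_e$ by $H_v^+,H_e^+$ in the graph of groups $S\backslash T$. This gives a group $S^+$, a tree $T^+$ and a new system with the same quotient graph. There are natural maps $S\to S^+$ and $T\to T^+$. For a retractive enlargement, the $r_v$ define a retraction $S^+\to S$. An enlargement of the new system restricts to an enlargement of the old one, and this composition preserves the properties of being $M$-small and retractive.

We prove two results about systems. In both, $M$ is an arbitrary finite index normal subgroup of $\Gamma$.

THEOREM 4.1. *A system of finite complexity has a complete $M$-small enlargement. If the system is constant and the quasiconvex subgroups of $\Gamma$ are virtual retracts, the enlargement can be chosen retractive.*

THEOREM 5.1. *A constant system has a retractive $M$-small enlargement of finite complexity.*

Lemma 3.1 turns complete enlargements into separability and virtual retractions. The main theorems then follow.

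*Proof of Theorem* 1. A quasiconvex subgroup of a vertex stabilizer is tame. This gives the "only if" part of a).

Suppose that $G$ is QCERF. It is residually finite and has finitely many conjugacy classes of finite subgroups, so it has a torsion-free subgroup $G_0$ of finite index. Then $D_0=\rho^{-1}(G_0)$ is a generalized double of $G_0$. If $S$ is tame in $D$, then $S\cap D_0$ is tame in $D_0$, and its separability implies that of $S$. So we may assume that $G$ is torsion-free.

The systems associated with $S$ in Lemma 3.1 are constant. Theorem 5.1, followed by Theorem 4.1, gives them complete $M$-small enlargements. Hence $S$ is separable.

Under the hypothesis of b), the group $G$ is residually finite because its cyclic subgroups are virtual retracts. It is then QCERF, because virtual retracts of residually finite groups are separable. The enlargements can be chosen retractive, and Lemma 3.1 applies again. For the last assertion, take $G_0$ to be the fundamental group of a compact special cube complex. Its quasiconvex subgroups are virtual retracts [Ha-W, §§6–7]. $\square$

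*Proof of Theorem* 2. The vertex groups are quasiconvex in $D$ [Bo, Proposition 1.2], so the conditions are necessary. Assume that they hold.

We first show that $\mathrm{PT}(D)$ induces $\mathrm{PT}(D_v)$. Let $K$ be a finite index normal subgroup of $D_v$. Choose a finite index normal subgroup $N$ of $D$ with $N\cap D_e\le K$ for all edges $e$ at $v$. Divide the vertex group $D_v$ by $N\cap K$, and divide every other vertex or edge group by its intersection with $N$. The result is a graph of finite groups. Its fundamental group is a virtually free quotient of $D$, and so has a finite quotient in which $D_v/(N\cap K)$ embeds. This proves the assertion.

Passing to a finite index subgroup, we may now assume that $D$ is torsion-free. Let $S$ be quasiconvex, hence tame, and consider a system associated with it, with $\Gamma=D$ and $\rho$ the inclusion.

Apply Lemma 2.2 in $D$, with $H=S$, to the nontrivial groups $D_e$ with $e\subset T$. Each of them has finite index in its normalizer, so it is the stabilizer of only finitely many edges. It follows that the subtrees $U$ with $Q_U\ne1$ lie in finitely many $S$-orbits. Thus the complexity is finite, and Theorem 4.1 and Lemma 3.1 show that $S$ is separable. $\square$

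COROLLARY 1.4. *Let $D$ be the double of a locally quasiconvex negatively curved LERF group along any finitely generated subgroup $C$. A finitely generated subgroup of $D$ is separable if it meets every conjugate of $C$ in a finitely generated group. In particular, $D$ is LERF if $C$ is virtually cyclic.*

*Proof.* Such a subgroup acts cocompactly on a subtree, which can be chosen to contain any given vertex, with finitely generated edge stabilizers. Hence its vertex stabilizers are finitely generated, and it is tame. $\square$

For these groups, this removes strong separability from [Gi, Theorem 4.4] and malnormality from [Gi, Corollary 1.5]. The next two examples show that the hypotheses of Theorem 1 cannot be relaxed in the obvious ways.

*Example* 1.5. Quasiconvexity of the groups $S_v$ cannot be replaced by finite generation. Let $G$ be the fundamental group of a closed hyperbolic 3-manifold and let $C$ be infinite cyclic. Then $G$ is LERF, and all finitely generated subgroups of $D$ have finitely generated vertex stabilizers. However, $D$ is not LERF, by a theorem of Sun [Su].

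*Example* 1.6. Negative curvature cannot be replaced by relative hyperbolicity. Take the LERF group $G=\langle a,b\mid[a,b]\rangle*\langle z\rangle$ and $C=\langle a,zbz^{-1}\rangle$. With $t=z^{-1}\bar z$ we have
$$D=K*\langle z\rangle=K*\langle\bar z\rangle,\qquad K=\langle a,b,t\mid[a,b],[a,t^{-1}bt]\rangle .$$
Thus $K$ meets each conjugate of a factor of $D$ trivially or in a conjugate of its subgroup $\mathbb Z^2$. The normal closure of $a$ and $b$ in $K$ is the right-angled Artin group on an infinite line. It contains the right-angled Artin group on a path with four vertices, which is not LERF [N-W].

## 2. Preliminaries

Let $G$ be a torsion-free negatively curved group, identified with the vertex set of a Cayley graph. Write $A^R$ for the $R$-neighborhood of a set $A$. For a nontrivial quasiconvex subgroup $P$, let $Y(P)$ be the union of the bi-infinite geodesics with both ends in the limit set of $P$. Put $Y(1)=\emptyset$.

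We use the following standard facts; see [G-M-R-S] and [K-S].

- The sets $Y(P)$ are uniformly quasiconvex, and $Y(P)$ is at finite Hausdorff distance from $P$.
- $Y(P)$ is monotone in $P$ and unchanged on passing to a finite index subgroup, and $gY(P)=Y(gPg^{-1})$.
- $P$ has finite index in its commensurator, and the intersection of two quasiconvex subgroups is quasiconvex.
- For subgroups $A$ and $B$, the set $A^R\cap B^R$ lies in a bounded neighborhood of $A\cap B$.

It follows that a given ball meets $Y(P')$ for only finitely many conjugates $P'$ of $P$. In particular $gPg^{-1}\le P$ implies equality, because the ascending chain $g^{-n}Pg^n$ must stabilize.

*Definition* 2.1. Let $H$ be a quasiconvex subgroup. A family of nontrivial quasiconvex subgroups is *$H$-finite* if it is a union of finitely many $H$-conjugacy classes.

For $P$ in such a family, the distance $d(Y(P),H)$ is uniformly bounded.

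LEMMA 2.2. *Let $\mathcal F$ be $H$-finite and let $R\ge0$. The subsets $\mathcal A\subset\mathcal F$ with $\bigcap_{P\in\mathcal A}Y(P)^R\neq\emptyset$ are finite and lie in finitely many $H$-conjugacy classes. In particular, this holds for the subsets whose members have a nontrivial common intersection.*

*Proof.* Let $z$ lie in the intersection of the neighborhoods, and let $z'\in H$ be nearest to $z$. For $P\in\mathcal A$, choose $h\in H$ uniformly close to $Y(P)$. The geodesic $[h,z]$ stays uniformly close to $Y(P)$ and passes uniformly close to $z'$. After translating $z'$ to $1$, all the sets $Y(P)$ with $P\in\mathcal A$ therefore meet a fixed ball. Only finitely many members of $\mathcal F$ have this property. $\square$

*Definition* 2.3. For $P,P'\in\mathcal F\cup\{1\}$ put $J(P,P')=H\cup Y(P\cap P')$. A *word* consists of groups $P_1,\dots,P_k\in\mathcal F$ with $k\ge1$, elements $q_i\in P_i$, and two *ends* $P_0,P_{k+1}\in\mathcal F\cup\{1\}$. It is *$r$-taut at $i$* if
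$$d\big(J(P_{i-1},P_i),\ q_iJ(P_i,P_{i+1})\big)\ge r .$$
Write $g_i=q_1\cdots q_i$ and $g_0=1$.

The following lemma is proved in Section 6.

LEMMA 2.4 (the ping-pong lemma). *For an $H$-finite family $\mathcal F$ there are constants $r$ and $\lambda$ such that every word which is $r$-taut at $1,\dots,k$ has the following properties.*

1) $g_k\notin H$, *and* $P_0\cap g_kP_{k+1}g_k^{-1}=1$.

2) *If both ends are trivial, then every geodesic from $H$ to $g_kH$ lies in the $\lambda$-neighborhood of* $\bigcup_{i=0}^kg_iH\cup\bigcup_{i=1}^kg_iY(P_i)$.

"Taut" will mean $r$-taut for this $r$.

A statement holds for *deep* $N$ if it holds for all finite index normal subgroups $N$ contained in some fixed finite index subgroup. In a system we take $N$ normal in $\Gamma$. By Definition 1.2, the groups $N\cap G_v$ are then arbitrarily deep in $G_v$. Conditions on $N$ need only be imposed at representatives of the finitely many orbits of vertices.

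LEMMA 2.5. *Let $G$ be negatively curved and QCERF.*

a) (Minasyan [Mi 1, Theorem 1.1]) *The product of two quasiconvex subgroups is separable.*

b) (cf. [Mi 2]) *Let $A_1,\dots,A_n$ be quasiconvex and let $N_0$ be a finite index normal subgroup. Then $\bigcap A_iN\subset(\bigcap A_i)N_0$ for deep $N$.*

*Proof of* b). By induction it suffices to consider two subgroups $A$ and $B$. Put $A'=A\cap(A\cap B)N_0$. Representatives of the nontrivial right cosets of $A'$ in $A$ lie outside $A'B$. By a), they lie outside $A'BN$ for deep $N\le N_0$. Then $A\cap BN\le A'$, which gives the assertion. $\square$

The last lemma of this section bounds the complexity of an enlargement. Denote by $\mathcal Q_v^+$ the set $\mathcal Q_v$ of the enlarged system.

LEMMA 2.6 (the transport lemma). *Given an enlargement, let $\mathcal R_v$ be a set of subgroups of $G_v$ which is invariant under $H_v^+$ and depends $S$-equivariantly on $v\in T$. Suppose that for every oriented edge $e=vw$ of $T$ and every $R\in\mathcal R_v\cup\{G_v\}$, the group $R\cap C_e$ is full in the enlarged system or belongs to $\mathcal R_w$. Then $\mathcal Q_v^+\subset\mathcal R_v$.*

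*Proof.* Extend $\mathcal R$ to $T^+$ equivariantly under $S^+$. The hypothesis then holds on all edges of $T^+$. Let $U\subset T^+$ contain $v$, with $Q_U$ not full. Choose a walk $e_1,\dots,e_n$ in $U$ which traverses every edge of $U$ and ends at $v$. None of the groups $C_{e_1}\cap\dots\cap C_{e_j}$ is full, since each contains $Q_U$. By induction, each belongs to $\mathcal R_w$, where $w$ is the terminal vertex of $e_j$. $\square$

## 3. Constructions of precovers

Let $D$ act cocompactly on a tree, and let $\rho:D\to\Gamma$ be injective on vertex stabilizers. Suppose that the groups $G_v=\rho(D_v)$ satisfy 1) of Definition 1.2, and that $C_e=\rho(D_e)$ is quasiconvex in $G_v$ for every edge $e$ at $v$.

A tame subgroup $S$ acts cocompactly on an invariant subtree $T$, which can be chosen to contain any finite set of vertices. Every such $T$ gives a system, which we call *associated* with $S$.

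LEMMA 3.1 (the completion lemma). *Suppose that every system associated with $S$ has a complete $M$-small enlargement for every $M$. Then $S$ is separable in $D$. If, moreover, $D$ is a generalized double of $\Gamma$ and the enlargements can be chosen retractive, then $S$ is a virtual retract of $D$.*

*Proof.* Realize $D$ as the fundamental group of a graph of spaces $X$. A finite cover of $X$ is specified by a finite set with an action of the vertex group for each vertex, and an equivariant bijection between the sets at its two ends for each edge. If the bijections are defined only between subsets invariant under the edge groups, we call the result a finite *precover*.

We may assume $S\ne D$. Fix $d\in D\setminus S$ and a vertex $v_0$, and choose $T$ containing $v_0$ and $dv_0$. Put $M_v=D_v\cap\rho^{-1}(M)$. By Lemma 2.5, the following hold for deep $M$.

i) If $g\in D_v$, and $e$ and $ge$ are edges of $T$ at $v$ in different $S_v$-orbits, then $g\notin S_vM_vD_e$.

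ii) If $dv_0=sv_0$ with $s\in S$, then $s^{-1}d\notin S_{v_0}M_{v_0}$.

Take a complete $M$-small enlargement, and identify $H_v^+$ with a subgroup of $D_v$. Form a graph of spaces $Z_0$ over $S\backslash T$ from the finite covers corresponding to $H_v^+$ and $H_e^+$.

By Definition 1.3, each edge space is attached at both ends along an elevation of an edge space of $X$. By i), different ends use different elevations. So $Z_0$ is a finite precover, with fundamental group $S^+$. Loops representing elements of $S$ lift to loops in $Z_0$. A loop representing $d$ and following $[v_0,dv_0]$ also lifts to $Z_0$, and by ii) its lift is not closed. To separate $d$ from $S$, it therefore suffices to embed $Z_0$ in a finite cover.

For deep $N$ in $D$ we have $H_v^+N\cap D_v=H_v^+$. Hence every vertex space of $Z_0$ is a vertex space of some finite cover of $X$. Take the disjoint union of these covers, one for each vertex of $Z_0$. The sets defining $Z_0$ are invariant subsets of the sets defining this union. At the two ends of any edge of $X$, the larger sets are isomorphic as sets acted on by the edge group. Finite sets with a group action satisfy cancellation, so the partial bijections of $Z_0$ extend to bijections. These define the required cover.

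For a generalized double we use a more explicit completion. It extends Gitik's doubling theorem [Gi, Theorem 2.13] in the manner of the canonical completion of [Ha-W]. Using $\rho$, choose $X$ with all vertex spaces equal and with the two attaching maps of each edge space equal. Let $\Omega$ be the disjoint union of the $\Gamma$-sets at all the vertices of $Z_0$, and place a copy of $\Omega$ over every vertex of $X$.

For an edge $e$ of $X$, the precover gives a partial $C_e$-equivariant bijection of $\Omega$. It arranges the $C_e$-orbits in cycles and in maximal segments $A_1\to\dots\to A_n$, with $n\ge1$. Close each segment by the inverse $A_n\to A_1$ of the composite map. This defines a finite cover $Z$ containing $Z_0$.

Map every vertex space of $Z$ to the vertex space of $Z_0$ of which it is a copy. Map each closing edge backwards along its segment, collapsing it if $n=1$. This retracts $Z$ onto $Z_0$. Hence $S^+$ is a virtual retract of $D$, and for a retractive enlargement so is $S$. $\square$

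## 4. Systems of finite complexity

THEOREM 4.1. *A system of finite complexity has a complete $M$-small enlargement. If the system is constant and the quasiconvex subgroups of $\Gamma$ are virtual retracts, the enlargement can be chosen retractive.*

*Proof.* We use induction on the complexity. If $C_e$ is full, then $H_e$ has finitely many cosets in $C_e$, and the separability of $H_v$ gives
$$H_vN\cap C_e=H_e\quad\text{for deep }N.\tag{4.1}$$

In complexity zero every $C_e$ is full, and we take $H_v^+=H_v(N\cap G_v)$ with $N\le M$ deep. Under the additional hypothesis, take $N$ inside finite index subgroups which retract onto the $H_v$, for representatives $v$. These retractions commute with conjugation by $H_v$, so they extend to an equivariant family. They are the identity on $H_e^+=H_e$.

Now let the complexity be positive. It suffices to find an $M$-small enlargement of smaller complexity, which is retractive under the additional hypothesis.

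### The construction of $H_v^+$

Call $P\in\mathcal Q_v$ *minimal* if, for every $Q\in\mathcal Q_v$, the group $P\cap Q$ is full or has finite index in $P$. For $P=Q_U$, this says that $Q_{U'}$ is full or has finite index in $P$ whenever $U'\supset U$. So minimality does not depend on the vertex $v\in U$. If $P$ is minimal and $P\cap Q$ is not full, then $P\cap Q$ is minimal.

Minimal members exist whenever $\mathcal Q_v\neq\emptyset$. Otherwise $\mathcal Q_v$ would contain an infinite strictly descending chain, and two of its terms would be conjugate, which is impossible by Section 2.

Use Definition 2.3 with $H=H_v$ and $\mathcal F=\mathcal Q_v$. Choose $N\le M$ deep enough that (4.1) holds for all full $C_e$, and that the following hold.

i) If $P$ is minimal, $Q\in\mathcal Q_v$, and $P\cap Q$ is not full, then $P\cap N\le Q$.

ii) Suppose that in a word $q_i\in N\setminus H_v$, and that $P_{i-1}\cap P_i$ and $P_i\cap P_{i+1}$ are full. Then the word is taut at $i$.

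Condition i) involves finitely many conjugacy classes of pairs, by Lemma 2.2. For ii), the two sets $J$ involved lie in a fixed neighborhood of $H_v$. So failure of tautness gives $q_i\in H_vuH_v$, with $u$ in a fixed finite set. Then $u\in H_vN$, which for deep $N$ forces $u\in H_v$.

Let $L_v$ be generated by the groups $P\cap N$ with $P\in\mathcal Q_v$ minimal. Let $L_U$ be generated by the groups $Q_{U'}\cap N$ with $U'\supset U$ and $Q_{U'}$ minimal. Then $H_v$ normalizes $L_v$, and $L_U\le Q_U\cap L_v$ for all $v\in U$. Put
$$H_v^+=L_vH_v\le H_vM .$$

Every element of $H_v^+$ has an expression $q_1\cdots q_kh$, with $q_i\in P_i\cap N$, all $P_i$ minimal, and $h\in H_v$. Two moves decrease $k$.

- If $P_i\cap P_{i+1}$ is not full, then by i) we can merge $q_i$ and $q_{i+1}$.
- If $q_i\in H_v$, we can move it to the right and absorb it in $h$, conjugating the later terms.

If neither move applies and $k\ge 1$, then by ii) the word with trivial ends is taut everywhere.

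CLAIM 1. *Let $U$ and $U'$ contain $v$, with $Q_U,Q_{U'}\in\mathcal Q_v$. If $g\in H_v^+$ and $Q_U\cap gQ_{U'}g^{-1}\ne1$, then $g\in L_UH_vL_{U'}$.*

*Proof.* Write $g=aq_1\cdots q_khb$, with $a\in L_U$, $b\in L_{U'}$ and $k$ least. Suppose that $k\ge1$, and take the ends $P_0=Q_U$ and $P_{k+1}=hQ_{U'}h^{-1}$.

If $P_0\cap P_1$ were not full, it would be minimal, and by i) it would contain $q_1$. Then $q_1\in L_U$ could be absorbed in $a$. In the same way, if $P_k\cap P_{k+1}$ were not full, then $h^{-1}q_kh$ could be absorbed in $b$. Neither of the two moves applies. So the word is taut everywhere, by ii). Lemma 2.4 gives $Q_U\cap gQ_{U'}g^{-1}=1$, a contradiction. $\square$

CLAIM 2. *The groups $H_v^+$ form an enlargement.*

*Proof.* For minimal $P$, the set $Y(P)$ lies in a uniform neighborhood of $(P\cap N)H_v$, since there are finitely many conjugacy classes of such $P$. Apply Lemma 2.4 to a shortest expression for an element of $H_v^+$. It shows that the geodesics from $1$ to that element stay uniformly close to $H_v^+$. So $H_v^+$ is quasiconvex.

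Let $e=vw$. If $C_e$ is full, then $H_v^+\cap C_e=H_e$ by (4.1). Otherwise, Claim 1 with $U=U'=e$ places any $g\in H_v^+\cap C_e$ in $L_eH_vL_e$. The middle factor then lies in $H_v\cap C_e=H_e$, which normalizes $L_e$. Hence $H_v^+\cap C_e=L_eH_e$. Both descriptions are symmetric in $v$ and $w$. $\square$

CLAIM 3. *The enlargement has smaller complexity.*

*Proof.* Let $\mathcal R_v$ consist of the $H_v^+$-conjugates of the members of $\mathcal Q_v$. We verify the hypothesis of Lemma 2.6. It is clear for $R=G_v$.

Let $R=gQ_Ug^{-1}\in\mathcal R_v$ and $e=vw$, and suppose that $R\cap C_e$ is not full in the enlarged system. Then $R\cap C_e\ne1$ and $C_e\in\mathcal Q_v$. Claim 1 gives $g=a\rho(s)b$, with $a\in L_e$, $s\in S_v$ and $b\in L_U$. Therefore
$$R\cap C_e=aQ_{e\cup sU}a^{-1}.$$
Here $a\in H_w^+$, and $Q_{e\cup sU}$ cannot be full. So $R\cap C_e\in\mathcal R_w$.

Thus $\mathcal Q_v^+\subset\mathcal R_v$. The minimal members of $\mathcal Q_v$ have become full, so at least one class has disappeared. $\square$

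CLAIM 4. *Under the additional hypothesis, the enlargement is retractive for deep $N$.*

*Proof.* Consider the subgroups $B\le\Gamma$ which are commensurators of nontrivial quasiconvex subgroups. For one $B$ in each conjugacy class, choose a retraction $\pi_B$ of a finite index subgroup onto $B$. Transport it to the rest of the class by conjugation. This is consistent, because $B$ is its own normalizer and $\pi_B$ commutes with conjugation by $B$.

For minimal $P\in\mathcal Q_v$ put $\pi_P=\pi_B$, where $B$ is the commensurator of $H_v\cap P$. Let $\pi_P$ be trivial if $H_v\cap P=1$. For deep $N$, every $\pi_P$ is defined on $N$ and maps $N$ into $H_v\cap P$. It fixes $H_v\cap P$ pointwise. It depends only on the commensurability class of $H_v\cap P$, and for $P=Q_U$ it does not depend on $v\in U$. Define
$$r_v(q_1\cdots q_kh)=\pi_{P_1}(q_1)\cdots\pi_{P_k}(q_k)\,h .$$

The right side is multiplicative in the expression and is unchanged by the two moves. By Lemma 2.4, these moves reduce any expression for the identity to one with $k=0$. Hence $r_v$ is a well-defined retraction. The family is equivariant. For $e=vw$, the maps $r_v$ and $r_w$ agree on the generators of $H_e^+$ and send them into $H_e$. $\square$

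This completes the induction. $\square$

## 5. Thin subtrees

A constant system can have infinite complexity. For example, a subgroup of $S$ may act freely on a subtree along which $C_e$ is constant, while its image under $\rho$ is an arbitrary subgroup of $C_e$. An enlargement must then meet $C_e$ in a subgroup normalized by this image, so the intersections lying in $C_e$ cannot be treated one at a time. We treat all such intersections together, using one finite quotient to decide which products of their elements to adjoin.

THEOREM 5.1. *A constant system has a retractive $M$-small enlargement of finite complexity.*

Throughout this section the system is constant, and we fix one Cayley graph of $\Gamma$. Call $U$ *thick* if $H_U\ne1$, and *thin* if $H_U=1$ but $Q_U\neq1$. A thin subtree is *basic at $v$* if it is a single edge at $v$, or if it is obtained by adding one edge to a thick subtree containing $v$. Growing a subtree from $v$ one edge at a time, we see that every thin subtree containing $v$ contains one which is basic at $v$.

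A subtree containing $v$ is *admissible at $v$* if it is thick or basic at $v$. Note that every edge $e$ at $v$ with $C_e\ne1$ is admissible. The *label* of $U$ is the set of subgroups $\{C_e\mid e\subset U\}$.

LEMMA 5.2. *The labels of the subtrees admissible at $v$ lie in finitely many $H_v$-conjugacy classes. For $U$ basic at $v$, the admissible subtrees $U'$ with $Q_U\cap Q_{U'}\ne1$ have only finitely many labels.*

*Proof.* The groups $C_e$ lie in finitely many conjugacy classes of $\Gamma$. So only finitely many of them have $Y(C_e)$ meeting a given ball. As $Y(Q_U)\subset Y(C_e)$ for $e\subset U$, the first assertion follows once $d(Y(Q_U),H_v)$ is bounded.

For thick $U$, the set $Y(H_U)$ lies in both $Y(Q_U)$ and $Y(H_v)$, which gives a bound. The edges at $v$ lie in finitely many $S_v$-orbits, which gives a bound for single edges.

Now let $U=U_0\cup e$, where $U_0\ni v$ is thick and $e$ is attached at $w\in U_0$. By the previous two cases and Lemma 2.2, the pair $(Q_{U_0},C_e)$ lies in one of finitely many $H_w$-conjugacy classes. There are finitely many orbits of vertices $w$. Hence the distance from $Y(Q_{U_0}\cap C_e)$ to $Y(H_w\cap Q_{U_0})$ is uniformly bounded. The latter set is nonempty and lies in $Y(H_v)$. This gives the bound for $U$.

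For the second assertion, the pairs $(Q_U,Q_{U'})$ lie in finitely many $H_v$-conjugacy classes, by Lemma 2.2. An element of $H_v$ normalizing $Q_U$ has a positive power in $H_U=1$, so it is trivial. Thus there are finitely many possible groups $Q_{U'}$. Each is contained in only finitely many of the groups $C_e$. $\square$

*Proof of Theorem* 5.1. Use Definition 2.3 with $H=H_v$ and with $\mathcal F$ the family of groups $Q_U$ for $U$ admissible at $v$.

### The choice of $N_0$ and $N$

First choose a finite index normal subgroup $N_0\le M$ with the following property.

(5.1) *If a word is not taut at $i$, where $P_i=Q_U$ with $U$ basic at $v$ and $q_i\in N_0$, then $q_i\in(P_{i-1}\cap P_i)(P_i\cap P_{i+1})$.*

To see that this is possible, note that failure of tautness gives $q_i\in AuB$. Here $A$ is $H_v$ or $P_{i-1}\cap P_i$, the group $B$ is $H_v$ or $P_i\cap P_{i+1}$, and $u$ lies in a finite set depending on $A$ and $B$. By Lemma 5.2 there are finitely many cases, up to conjugation by $H_v$.

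As $q_i\in N_0$, we have $u\in ABN_0$. For deep $N_0$, Lemma 2.5 a) forces $u\in AB$, and so $q_i\in AB$. Since $q_i\in P_i$ and $H_v\cap P_i=1$, any factor taken from $H_v$ is trivial. This proves (5.1).

For a finite index normal subgroup $N\le N_0$, define
$$F_U=\bigcap_{e\subset U}C_eN .$$
This subgroup contains $Q_UN$ and depends only on the label of $U$. Moreover $F_{U\cup U'}=F_U\cap F_{U'}$ whenever $U$ and $U'$ meet. By Lemma 5.2 and Lemma 2.5 b), we can choose $N$ with the following property.

(5.2) *If $U$ is basic at $v$, the subtrees $U_-$ and $U_+$ are admissible at $v$, and both groups $Q_{U_\pm}\cap Q_U$ are nontrivial, then $F_{U_-\cup U\cup U_+}\subset Q_{U_-\cup U\cup U_+}N_0$.*

### The construction of $H_v^+$

For a thin subtree $U$, a *$U$-step* is a pair $(x,y)$ of elements of $N_0\cap F_U$ with $x^{-1}y\in Q_U$. It is also a $U'$-step for every thin $U'\subset U$.

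A *chain at $v$* is a sequence $x_0,\dots,x_k$ in $N_0$, with $k\ge0$, in which each consecutive pair is a step for some thin subtree containing $v$. These subtrees can always be taken basic at $v$.

For any subtree $U$, a *$U$-chain* is a chain whose steps are steps for thin subtrees containing $U$. It is a chain at every vertex of $U$, and its endpoints satisfy $x_0^{-1}x_k\in Q_U$.

Chains can be reversed, multiplied on the left by elements of $N$, and transported by $S$. Let $E_v$ be the set of endpoints of the chains at $v$ which start at $1$. Put
$$L_v=E_v\cap N,\qquad H_v^+=L_vH_v .$$

The operations just listed show that $L_v$ is a subgroup, that $L_vE_v=E_v$, and that $H_v$ normalizes both $E_v$ and $L_v$. They also show that $xy^{-1}\in L_v$ whenever $x,y\in E_v$ and $xy^{-1}\in N$. Thus $H_v^+$ is a subgroup of $H_vM$, and
$$E_vH_v=H_vE_v\subset H_v^+\Phi_v\tag{5.3}$$
for some finite set $\Phi_v$.

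A chain $x_0,\dots,x_k$ with basic subtrees $U_1,\dots,U_k$ defines a word, with $P_i=Q_{U_i}$ and $q_i=x_{i-1}^{-1}x_i$. We allow the left end to be $P_0=Q_{U_0}$, where $U_0$ is admissible and $x_0\in F_{U_0}$, or to be trivial. The right end is treated in the same way, with $x_k\in F_{U_{k+1}}$.

CLAIM 1. *If this word is not taut at $i$, there is $x\in N_0$ with the following two properties.*

- *Either $x=x_{i-1}$, or $(x_{i-1},x)$ is a $(U_{i-1}\cup U_i)$-step.*
- *Either $x=x_i$, or $(x,x_i)$ is a $(U_i\cup U_{i+1})$-step.*

*Next to a trivial end, the first alternative holds.*

*Proof.* By (5.1) we have $q_i=pp'$, with $p\in P_{i-1}\cap P_i$ and $p'\in P_i\cap P_{i+1}$. Put $x=x_{i-1}p=x_ip'^{-1}$.

If $p\ne1$, then $U_{i-1}\cup U_i$ is thin, and both $x_{i-1}$ and $x$ lie in $F_{U_{i-1}\cup U_i}$. The corresponding statement holds if $p'\ne1$. So we only have to arrange that $x\in N_0$. This is automatic if $p=1$ or $p'=1$.

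Otherwise $x\in F_W$, where $W=U_{i-1}\cup U_i\cup U_{i+1}$. By (5.2) there is $t\in Q_W$ with $xt^{-1}\in N_0$. Replace $p$ by $pt^{-1}$ and $p'$ by $tp'$. $\square$

Each new step in Claim 1 can be merged with the neighboring step of the chain. Next to a nontrivial end, it is instead a $U_0$-chain or a $U_{k+1}$-chain. In all cases the $i$-th step can be eliminated.

CLAIM 2. *Let $U$ and $U'$ be admissible at $v$. Suppose that $x\in F_U$ and $y\in F_{U'}$ are joined by a chain at $v$, and that $xQ_Ux^{-1}\cap yQ_{U'}y^{-1}\ne1$. Then some $z$ is joined to $x$ by a $U$-chain and to $y$ by a $U'$-chain.*

*Proof.* Join $x$ to $y$ by a $U$-chain, then a chain $x_0,\dots,x_k$ with subtrees basic at $v$, and then a $U'$-chain. Take $k$ least. We have $x_0\in xQ_U\subset F_U$ and $x_k\in yQ_{U'}\subset F_{U'}$.

Suppose that $k\ge1$. By Claim 1, the word with ends $Q_U$ and $Q_{U'}$ is taut everywhere. Lemma 2.4 gives $x_0Q_Ux_0^{-1}\cap x_kQ_{U'}x_k^{-1}=1$, contrary to the hypothesis. So $k=0$, and we take $z=x_0$. $\square$

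CLAIM 3. *The groups $H_v^+$ form a retractive enlargement.*

*Proof.* Let $1\ne l\in L_v$. By Claim 1, a shortest chain with basic subtrees from $1$ to $l$ gives a word with trivial ends which is taut everywhere. Lemma 2.4 shows that $l\notin H_v$. Hence $H_v^+=L_v\rtimes H_v$.

The same lemma shows that a geodesic from $1$ to a point of $lH_v$ stays close to the sets $x_iH_v$ and $x_iY(P_i)$. The set $Y(P_i)$ lies in a uniform neighborhood of $(P_i\cap N_0)H_v$, and $x_i(P_i\cap N_0)\subset E_v$. So the geodesic stays uniformly close to $E_vH_v$. By (5.3), $H_v^+$ is quasiconvex.

Let $e=vw$ with $C_e\ne1$. Let $L_e$ be the set of elements of $N$ joined to $1$ by an $e$-chain. Then $L_e\subset L_v\cap L_w\cap C_e$. We show that
$$H_v^+\cap C_e=L_eH_e .$$

Let $g=lh\in C_e$, with $l\in L_v$, $h=\rho(s)$ and $s\in S_v$. Then $lC_{se}l^{-1}=C_e$. Apply Claim 2 with $x=1$, $y=l$, $U=e$ and $U'=se$. We obtain $z\in C_e$ with $z^{-1}l\in C_{se}=hC_eh^{-1}$. Now
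$$g=z\cdot h\cdot h^{-1}(z^{-1}l)h,$$
so $h\in H_v\cap C_e=H_e$. Hence $se=e$. The two chains given by Claim 2 are therefore both $e$-chains, and $l\in L_e$.

This description is symmetric in $v$ and $w$, so we have an enlargement. The projections $L_v\rtimes H_v\to H_v$ make it retractive. $\square$

CLAIM 4. *The enlargement has finite complexity.*

*Proof.* Put
$$\mathcal R_v=\{\,yQ_Uy^{-1}\mid U\ni v\text{ is thick},\ y\in E_v\cap F_U\,\}.$$
This family is equivariant and invariant under $H_v^+$. By Lemma 5.2 and (5.3), it consists of finitely many $H_v^+$-conjugacy classes. It remains to verify the hypothesis of Lemma 2.6 for an edge $e=vw$.

If $e$ is thick, then $C_e\in\mathcal R_w$. If $e$ is thin, then $C_e\cap N\le L_w$, so $C_e$ is full in the enlarged system. The trivial group is also full.

Let $R=yQ_Uy^{-1}\in\mathcal R_v$, with $R\cap C_e\neq1$. Claim 2 gives an element $z$ joined to $1$ by an $e$-chain and to $y$ by a $U$-chain. Hence $z\in C_e\cap yQ_U$, and so
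$$z\in E_w\cap F_{U\cup e},\qquad R\cap C_e=zQ_{U\cup e}z^{-1}.$$

If $U\cup e$ is thick, this group belongs to $\mathcal R_w$. If $U\cup e$ is thin, then for every $q\in Q_{U\cup e}\cap N$ we have $zq\in E_w$, and therefore $zqz^{-1}\in L_w$. In that case $R\cap C_e$ is full in the enlarged system. $\square$

Claims 3 and 4 prove Theorem 5.1. $\square$

## 6. The ping-pong lemma

*Proof of Lemma* 2.4. Let the Cayley graph be $\delta$-hyperbolic, and write $(x\cdot y)_z$ for the Gromov product. The constants below depend on the Cayley graph, $H$ and $\mathcal F$, but not on $r$ or the word. Put
$$J_i=g_iJ(P_i,P_{i+1})\quad(0\le i\le k),\qquad Y_{i+1}=g_iY(P_{i+1})\quad(0\le i\le k),\qquad Y_0=Y(P_0).$$
For a trivial end, put instead $Y_0=H$ or $Y_{k+1}=g_kH$. Note that $Y_i=g_iY(P_i)$ for $1\le i\le k$.

By Lemma 2.2, the nontrivial groups $P\cap P'$ with $P,P'\in\mathcal F$ form an $H$-finite family. Hence there is $\kappa$ such that all the sets $Y_i$ and $J_i$ are $\kappa$-quasiconvex, and $J_i$ is at distance at most $\kappa$ from each of $Y_i$ and $Y_{i+1}$. There is also a function $\varphi$ such that
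$$Y_i^R\cap Y_{i+1}^R\subset J_i^{\varphi(R)}\quad\text{for all }R.\tag{6.1}$$

Indeed, the pairs $(P,P')$ with $Y(P)^R\cap Y(P')^R\neq\emptyset$ lie in finitely many $H$-conjugacy classes. For each pair, this intersection lies in a bounded neighborhood of $P\cap P'$. It therefore lies in a bounded neighborhood of $Y(P\cap P')$ if $P\cap P'\ne1$, and of $H$ otherwise. At a trivial end, (6.1) is immediate.

For $1\le i\le k$, let $[a_i,b_i]$ be a shortest geodesic from $J_{i-1}$ to $J_i$. Tautness says that its length is at least $r$.

Choose $z\in J_{i-1}$ and $z'\in J_i$ within $\kappa$ of $Y_i$, and consider the quadrilateral $z,a_i,b_i,z'$. A point of $[a_i,b_i]$ farther than $2\delta+\kappa$ from both endpoints cannot be $2\delta$-close to $[z,a_i]$ or to $[b_i,z']$. So it is $2\delta$-close to $[z,z']$. Hence, for large $r$, we have $[a_i,b_i]\subset Y_i^{c_1}$ with a uniform constant $c_1$.

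We claim that there is a uniform constant $c_2$ such that
$$(a_i\cdot y)_{b_i}\le c_2\ \text{ for }y\in Y_{i+1}^{c_1}\cup J_i,\qquad(y\cdot b_i)_{a_i}\le c_2\ \text{ for }y\in Y_{i-1}^{c_1}\cup J_{i-1}.\tag{6.2}$$

By symmetry it suffices to prove the first inequality. Let $m\in[a_i,b_i]$ be at distance $t=(a_i\cdot y)_{b_i}$ from $b_i$. Then $d(m,J_i)=t$, and $m$ is $\delta$-close to $[b_i,y]$. That geodesic lies in a uniform neighborhood of $J_i\cup Y_{i+1}$. So $m$ is uniformly close to $J_i$, or else to both $Y_i$ and $Y_{i+1}$. In the second case it is again uniformly close to $J_i$, by (6.1). This bounds $t$.

For $1\le i\le k$, let $m_i$ be the midpoint of $[a_i,b_i]$. Let $m_0\in Y_0\cup J_0$ and $m_{k+1}\in Y_{k+1}\cup J_k$ be arbitrary. By (6.2),
$$(b_i\cdot m_{i+1})_{m_i}\ge r/2-c_2,\qquad(a_i\cdot m_{i-1})_{m_i}\ge r/2-c_2 .$$
In particular, consecutive points $m_i$ are at distance at least $r/2-c_2$. Since $(a_i\cdot b_i)_{m_i}=0$, hyperbolicity gives $(m_{i-1}\cdot m_{i+1})_{m_i}\le2\delta$ for large $r$.

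The broken geodesic through $m_0,\dots,m_{k+1}$ is thus a $(1,4\delta)$-quasigeodesic on every subpath of length at most $r/2-c_2$. By the local-to-global principle [C-D-P, Chapter 3, Theorem 1.4], for large $r$ it is a quasigeodesic with constants depending only on $\delta$. Its length is at least $r-2c_2$, so $m_0\ne m_{k+1}$ for large $r$.

Hence $Y_0\cup J_0$ and $Y_{k+1}\cup J_k$ are disjoint. This gives $g_k\notin H$. It also gives $P_0\cap g_kP_{k+1}g_k^{-1}=1$, because for a nontrivial intersection $P$ the set $Y(P)$ would lie in both $Y_0$ and $Y_{k+1}$.

Finally, a geodesic $[m_0,m_{k+1}]$ stays uniformly close to the broken geodesic. Each side $[m_i,m_{i+1}]$ stays uniformly close to the quasiconvex set $Y_i\cup J_i\cup Y_{i+1}$. When both ends are trivial, the union of these sets is contained in the set displayed in 2). $\square$

## REFERENCES

[Ag] I. Agol, The virtual Haken conjecture (with an appendix by I. Agol, D. Groves and J. Manning), Doc. Math. **18** (2013), 1045–1087.

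[A-G-M] I. Agol, D. Groves and J. F. Manning, Residual finiteness, QCERF and fillings of hyperbolic groups, Geom. Topol. **13** (2009), 1043–1073.

[B-C] M. Baker and D. Cooper, A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds, J. Topol. **1** (2008), 603–642.

[Bo] B. H. Bowditch, Cut points and canonical splittings of hyperbolic groups, Acta Math. **180** (1998), 145–186.

[B-R-R] M. Bustamante, E. Reyes and S. Riolo, Stably tangential strict hyperbolization, arXiv:2604.05956.

[C-D-P] M. Coornaert, T. Delzant and A. Papadopoulos, *Géométrie et Théorie des Groupes*, Lecture Notes in Math. **1441**, Springer-Verlag, 1990.

[D-T] S. Douba and K. Tsouvalas, Matrix entries, unipotents, and linearity of amalgams, arXiv:2603.23969.

[Gi] R. Gitik, Doubles of groups and hyperbolic LERF 3-manifolds, Ann. of Math. **150** (1999), 775–806.

[G-M-R-S] R. Gitik, M. Mitra, E. Rips and M. Sageev, Widths of subgroups, Trans. A.M.S. **350** (1998), 321–329.

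[Ha-W] F. Haglund and D. T. Wise, Special cube complexes, Geom. Funct. Anal. **17** (2008), 1551–1620.

[Hu-W] J. Huang and D. T. Wise, Stature and separability in graphs of groups, arXiv:1904.06021.

[K-S] I. Kapovich and H. Short, Greenberg's theorem for quasiconvex subgroups of word hyperbolic groups, Canad. J. Math. **48** (1996), 1224–1244.

[Li] C. Li, Virtual specialness of the double, arXiv:2605.21734.

[Mi 1] A. Minasyan, Separable subsets of GFERF negatively curved groups, J. Algebra **304** (2006), 1090–1100.

[Mi 2] A. Minasyan, On double coset separability and the Wilson–Zalesskii property, arXiv:2208.04058.

[M-M] A. Minasyan and L. Mineh, Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups, arXiv:2207.03362.

[N-W] G. A. Niblo and D. T. Wise, Subgroup separability, knot groups and graph manifolds, Proc. A.M.S. **129** (2001), 685–693.

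[OA] OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint, 2026, github.com/openai/math.

[Su] H. Sun, Geometrically finite amalgamations of hyperbolic 3-manifold groups are not LERF, arXiv:1705.03498.

[Wi] D. T. Wise, *The Structure of Groups with a Quasiconvex Hierarchy*, Ann. of Math. Studies **209**, Princeton University Press, 2021.
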